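\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Leaves}{\mathsf{Leaves}}

\title{\bf\textsc{Aggregation trees with arbitrary branch lengths}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A random $\mathbb R$-tree is obtained by attaching segments of prescribed lengths one after the other, each at a uniform point of what has been built so far. Curien and Haas proved that this tree is compact, and computed its dimension, when the lengths decay roughly like a power. We give a necessary and sufficient condition for compactness, valid for every sequence of lengths. This answers a question of Curien and Haas and of Amini, Devroye, Griffiths and Olver. We also determine the Hausdorff dimension of the tree and of its leaves for every bounded sequence. Both answers depend on the order of the lengths: any sequence tending to $0$ can be reordered so that the tree is compact and has dimension $1$.

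\section*{Introduction}

Let $\mathbf a=(a_i)_{i\ge1}$ be positive numbers and put $A_n=a_1+\dots+a_n$. Let $\T_1$ be a segment of length $a_1$. To get $\T_n$, attach one end of a \emph{branch} of length $a_n$ to a point of $\T_{n-1}$ sampled from the normalized length measure. Write $\T$ for the completion of $\bigcup_n\T_n$. This model extends Aldous' construction of the Brownian tree \cite{Ald}. The main theorem of Curien and Haas \cite{CH} states that if
\[
a_i\le i^{-\alpha+o(1)}\qquad\text{and}\qquad A_i=i^{1-\alpha+o(1)}
\]
for some $\alpha\in(0,1]$, then $\T$ is almost surely compact with Hausdorff dimension $1/\alpha$. Our purpose is to determine compactness and dimension with no assumption of this kind.

Both results are expressed through one deterministic object. For $n<N$ and $r>0$, let
\[
\ell(n,N;r)=\sum_{n<i\le N}a_i\mathbf 1_{\{a_i\ge r\}}.
\]
A \emph{schedule} consists of times $1\le n_0<n_1<\cdots$ and thresholds $r_1,r_2,\ldots>0$. We associate with it
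\[
L_k=A_{n_0}\prod_{j=1}^k\frac{\ell(n_{j-1},n_j;r_j)}{A_{n_{j-1}}}
\qquad\text{and}\qquad R_k=\sum_{j>k}r_j ,
\]
and we call it \emph{viable} if $\liminf_kL_k^{1/k}>1$. The number $L_k$ is the expected length of the set of points of $\T_{n_k}$ whose projection on $\T_{n_j}$ lies, for each $1\le j\le k$, on a branch of length at least $r_j$ attached after time $n_{j-1}$.

\begin{theorem}[Compactness]\label{thm:compact}
Let $\mathbf a$ be any sequence of positive numbers. If some viable schedule satisfies $\sum_kr_k=\infty$, then $\T$ is almost surely unbounded. Otherwise $\T$ is almost surely compact.
\end{theorem}

This settles Open question 1 of \cite{CH}, which is also posed by Amini, Devroye, Griffiths and Olver \cite{ADGO}. One need not examine all schedules to apply the criterion. Proposition \ref{prop:test} reduces it to the convergence of one explicit series and the boundedness of one recursively defined sequence.

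For the dimension, set
\[
\tau=\inf\Big\{s>0:\sum_ia_i^s<\infty\Big\},
\qquad
\sigma=\sup_{\text{viable schedules}}\ \liminf_{k\to\infty}\frac{\log L_k}{\log(1/R_k)} .
\]
The exponent $\sigma\in[0,\infty]$ is used only when $\sum_i a_i=\infty$ and $\T$ is compact. In that case viable schedules exist and all of them satisfy $R_k\to0$.

\begin{theorem}[Dimension]\label{thm:dim}
Let $\mathbf a$ be any bounded sequence of positive numbers. Almost surely:
\begin{enumerate}
\item[(i)] if $\sum_ia_i<\infty$, then $\dimH\Leaves(\T)=\tau$ and $\dimH\T=1$;
\item[(ii)] if $\sum_ia_i=\infty$ and $\T$ is compact, then $\dimH\Leaves(\T)=\dimH\T=1+\sigma$;
\item[(iii)] if $\T$ is not compact, then $\dimH\Leaves(\T)=\dimH\T=\infty$.
\end{enumerate}
\end{theorem}

Boundedness of $\mathbf a$ is the standing assumption of \cite{CH}, and we do not compute the dimension without it. The next statement shows how $\sigma$ is evaluated in practice. Its first part and Theorem \ref{thm:dim}(i) contain the two main theorems of \cite{CH}.

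\begin{corollary}\label{cor:explicit}
Let $\mathbf a$ be bounded, with $\sum_ia_i=\infty$. Almost surely:
\begin{enumerate}
\item[(i)] If $\tau<\infty$, then $\T$ is compact and $\dimH\T\le\tau$. If $A_n\ge n^{1-\alpha+o(1)}$ for some $\alpha\in(0,1)$, then $\dimH\T\ge1/\alpha$.
\item[(ii)] If $\mathbf a$ is nonincreasing and $\sum_ia_i/i<\infty$, then
\[
\dimH\T=1+\liminf_{n\to\infty}\frac{\log A_n}{\log(1/h_n)},\qquad\text{where } h_n=\sum_{i>n}\frac{a_i^2}{A_i}.
\]
\end{enumerate}
\end{corollary}

For decreasing sequences, it is proved in \cite{ADGO} that $\T$ is bounded if and only if $\sum_ia_i/i<\infty$. The authors ask whether such a test, applied to the decreasing rearrangement, works in general. The condition turns out to be sufficient, but far from necessary.

\begin{corollary}\label{cor:order}
Suppose that $a_i\to0$, and let $(a_i^*)$ be the nonincreasing rearrangement of $\mathbf a$.
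\begin{enumerate}
\item[(i)] If $\sum_ia_i^*/i<\infty$, then $\T$ is almost surely compact.
\item[(ii)] In all cases, some reordering of $\mathbf a$ gives a tree that is almost surely compact and of Hausdorff dimension $1$.
\end{enumerate}
\end{corollary}

\noindent\textsc{Related work.}
The criterion of \cite{ADGO} extends, as noted there, to sequences for which $ia_i/A_i$ is bounded. S\'enizergues \cite{Sen} glues general metric spaces whose sizes and weights behave like two different powers. His dimension formula already results from an optimization over the times at which a path picks its blocks. Blanc-Renaudie \cite{BR} characterizes compactness for inhomogeneous continuum random trees, where the cuts are Poissonian, and computes their Hausdorff dimension under a growth condition. Van Haastert \cite{vH} finds the compactness threshold for Poisson cuts of logarithmic intensity, and Haas \cite{Haas} describes the growth of the height for regularly varying sequences of nonnegative index. To our knowledge, neither compactness nor dimension had been determined for general deterministic sequences.

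\medskip

Here is an outline of the proofs. A schedule defines a martingale of measures, and an estimate of its two-point function gives all the lower bounds. Selecting branches in successive ranges of indices is an idea of \cite[Section 3.2]{CH} and \cite{Sen}, and the second moment argument is in the spirit of Lyons \cite{Lyo}.

The main work is the converse, which consists in extracting a schedule from a long path of the tree. We cut time into windows on which $\log A_n$ doubles, as in generic chaining \cite{Tal}, and separate \emph{common} branches from \emph{rare} ones. The distance that a path can travel on common branches obeys an exponential bound, which one explicit schedule attains up to a constant. The rare branches on a path, after thinning, form a schedule themselves. For the dimension we iterate this argument along a hierarchy of coverings (a different recursive covering appears in \cite{Sen}). A point that escapes all these coverings produces a schedule with exponent larger than $\sigma$.

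If $\mathbf a$ is unbounded, Theorem \ref{thm:compact} is immediate: $\T$ is unbounded, and $r_k=1$ with rapidly growing $n_k$ is a viable schedule. Multiplying $\mathbf a$ by a constant affects none of the statements.

\begin{center}\emph{From now on we assume that $a_i\le1$ for all $i$.}\end{center}

\section{Tracking uniform points}

\subsection{Notation}

As in \cite{Ald,CH}, we realize $\T$ in $\ell^1$, with root $\rho=0$ and distance $d$. The branch $\mathsf b_i$ is obtained from its grafting point by letting the $i$th coordinate range over $(0,a_i]$. A point $x$ \emph{visits} $i$ if $x_i>0$. Almost surely, every $x\ne\rho$ visits $1$. The projection of $x$ on $\T_n$ is $[x]_n=(x_1,\dots,x_n,0,\dots)$, and $d(x,\T_n)=\sum_{j>n}x_j$. The points of $\T$ outside $\T^*=\bigcup_n\T_n$ are those which visit infinitely many indices, and they are leaves. We write $|\cdot|$ for the length measure, $\F_n$ for the $\sigma$-field generated by $\T_n$, and $p_i=a_i/A_i$.

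A point of $\T^*$ can be specified by the index of its branch and its position on that branch. In this coding the grafting points are independent. This gives the following two facts (see \cite[Section 1.2]{CH}).

\begin{enumerate}
\item[(F1)] The forest $\T^*\setminus\T_n$, with its attachment points on $\T_n$ forgotten, is independent of $\F_n$. Given this forest and $\F_n$, its components are attached at independent uniform points of $\T_n$.
\item[(F2)] Let $Y$ be a uniform point of $\T_N$, for instance the grafting point of $\mathsf b_{N+1}$, and let $n\le N$. Given $\F_n$, the point $[Y]_n$ is uniform on $\T_n$ and independent of the events $\{Y_j>0\}$, $n<j\le N$. These events are independent and have probabilities $p_j$.
\end{enumerate}

We also use schedules with finitely many steps. For any schedule, put
\[
\ell_k=\ell(n_{k-1},n_k;r_k),\qquad \pi_k=\ell_k/A_{n_k}\le1,\qquad \Pi_k=L_k/A_{n_0}.
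\]
Then
\begin{equation}\label{eq:L}
L_k=A_{n_k}\prod_{j\le k}\pi_j=\ell_k\prod_{j<k}\pi_j\le\ell_k\le A_{n_k}.
\end{equation}

\subsection{A random measure and its two-point function}\label{sec:measure}

Fix $\eta\in(0,1)$, times $n_0<n_1<\cdots$, nonempty sets of indices $S_k\subset(n_{k-1},n_k]$ and numbers $0<r_k\le\min_{i\in S_k}a_i$. As before $R_k=\sum_{j>k}r_j$. In this subsection we work conditionally on $\F_{n_0}$, and we fix an $\F_{n_0}$-measurable set $G_0\subset\T_{n_0}$ of length $\Lambda_0>0$. For $k\ge1$ define
\[
J_k=\bigcup_{i\in S_k}\{x\in\mathsf b_i:x_i\ge\eta a_i\},\qquad
G_k=\{x\in J_k:[x]_{n_{k-1}}\in G_{k-1}\},\qquad
\Lambda_k=\Lambda_{k-1}\frac{|J_k|}{A_{n_{k-1}}}.
\]
Let $\nu_k$ be the length measure on $G_k$ divided by $\Lambda_k$. With $S_0=\varnothing$, set
\[
\bar a_k=\sup\{a_i:i\in S_k\text{ or }i>n_k\},\qquad
\phi_k(\delta)=\frac{\min(2\delta,\bar a_k)}{\Lambda_k},\qquad
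\Sigma=\sum_{k\ge0}\frac{\bar a_k}{\Lambda_k}.
\]

\begin{proposition}\label{prop:measure}
Suppose that $\Sigma<\infty$.
\begin{enumerate}
\item[(i)] With probability at least $1-2\Sigma$, all the sets $G_k$ are nonempty.
\item[(ii)] If $\T$ is almost surely compact, then $\nu_k$ converges weakly almost surely to a finite measure $\nu$ carried by $\T\setminus\T^*$. We have $\PP(\nu\ne0)\ge1-2\Sigma$ and, for $\delta<\eta r_1$,
\begin{equation}\label{eq:twopoint}
\EE\big[\nu^{\otimes2}(d(x,y)<\delta)\big]\le2\sum_{k\ge1:\ \eta R_k\le\delta}\phi_k(\delta).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By (F1), for every bounded measurable $f$ on $\ell^1$, the sequence $\big(\int f([x]_{n_k})\,\nu_K(\mathrm dx)\big)_{K\ge k}$ is a martingale. In particular $\EE|G_k|=\Lambda_k$.

Let $u(x,y)$ be the largest index visited by both $x$ and $y$. Two points of $J_k$ with $u\le n_{k-1}$ lie in different components of $\T^*\setminus\T_{n_{k-1}}$. Given the forest, their projections on $\T_{n_{k-1}}$ are therefore independent and uniform. Iterating this remark, we get for $k\le K$ and any Borel set $F$ of pairs
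\begin{equation}\label{eq:apart}
\EE\,\nu_K^{\otimes2}\big(u(x,y)\le n_k,\ ([x]_{n_k},[y]_{n_k})\in F\big)\le\EE\,\nu_k^{\otimes2}(F).
\end{equation}

Next let $k\ge1$ and $n=n_{k-1}$, and consider $x,y\in J_k$ with $u(x,y)>n$. They have the same projection on $\T_n$. Given the forest, they both belong to $G_k$ with probability $\Lambda_{k-1}/A_n=\Lambda_k/|J_k|$. The pairs lying on one branch at distance less than $\delta$ have measure at most $|J_k|\min(2\delta,\bar a_k)$, so
\begin{equation}\label{eq:same}
\EE\,\nu_k^{\otimes2}(\text{same branch},\ d<\delta)\le\phi_k(\delta).
\end{equation}
Now fix positions $x\in\mathsf b_j$ and $y\in\mathsf b_{j'}$ with $n<j<j'$. By (F1), the event $\{u(x,y)=v,\ |x_v-y_v|<\delta\}$ has probability at most $\min(2\delta,a_j)/A_j$ if $v=j$, and at most $\min(2\delta,a_v)\,a_v/A_v^2$ if $n<v<j$. Since $1/A_j+\sum_{n<v<j}a_v/A_v^2\le1/A_n$, we obtain
\begin{equation}\label{eq:distinct}
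\EE\,\nu_k^{\otimes2}(\text{distinct branches},\ u>n_{k-1},\ d<\delta)
\le\frac{|J_k|}{\Lambda_k}\cdot\frac{\min(2\delta,\bar a_{k-1})}{A_n}=\phi_{k-1}(\delta).
\end{equation}

Classify the pairs of $G_K$ by the least $k\ge0$ such that $u(x,y)\le n_k$. The class $k=0$ has expected mass at most $1$ by \eqref{eq:apart}, and its pairs are at distance at least $\eta r_1$. In class $k\ge1$ we have $d(x,y)\ge\eta\sum_{k<l\le K}r_l$. If moreover $[x]_{n_k}$ and $[y]_{n_k}$ lie on distinct branches, the later of the two is visited by only one of the points, and $d(x,y)\ge\eta\sum_{k\le l\le K}r_l$. Hence \eqref{eq:apart}--\eqref{eq:distinct} give, for $K\ge1$ and $\delta\in(0,\infty]$,
\begin{equation}\label{eq:finiteK}
\EE\,\nu_K^{\otimes2}(d<\delta)\le\mathbf 1_{\{\eta r_1<\delta\}}+2\sum_{k=0}^K\phi_k(\delta)\mathbf 1_{\{\eta\sum_{k<l\le K}r_l<\delta\}}.
\end{equation}
With $\delta=\infty$, we see that the martingale $\nu_K(\T)$ has mean $1$ and variance at most $2\Sigma$. Its limit is positive with probability at least $1-2\Sigma$, which proves (i).

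If $\T$ is compact, then $[x]_{n_k}\to x$ uniformly on $\T$. The martingales above are bounded in $L^2$, so $\nu_K(f)$ converges almost surely for each bounded Lipschitz $f$. Applying this to a countable separating algebra of such functions gives weak convergence. The limit is carried by each closed set $\{x:[x]_{n_k}\in J_k\}$, hence by $\T\setminus\T^*$. Finally $\{d<\delta\}$ is open, so \eqref{eq:twopoint} follows from \eqref{eq:finiteK} by Fatou's lemma and dominated convergence.
\end{proof}

We will use Frostman's energy criterion \cite[Theorem 4.13]{Fal} in the following form. If $\EE\,\nu^{\otimes2}(d<\delta)=O(\delta^s)$ as $\delta\to0$, then $\nu$ almost surely has finite energy for every exponent less than $s$. Consequently $\dimH\Leaves(\T)\ge s$ almost surely on $\{\nu\ne0\}$.

\section{Infinite length case}

Throughout this section, $\sum_ia_i=\infty$.

\subsection{Unbounded trees}

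\begin{proposition}\label{prop:unbounded}
If some viable schedule has $\sum_kr_k=\infty$, then almost surely $\T$ is unbounded and $\dimH\Leaves(\T)=\infty$.
\end{proposition}

\begin{proof}
Fix $i$ and an interval $I\subset\mathsf b_i$ of positive length. We first show that $\{x\in\T^*:[x]_i\in I\}$ is almost surely unbounded. Choose $\eta\in(0,1)$ and $\kappa>1$ such that $(1-\eta)^k\kappa^{-k}L_k\to\infty$. For infinitely many $k_0$, the minimum of this sequence over $k\ge k_0$ is attained at $k_0$. Take such a $k_0$ with $n_{k_0}\ge i$. Apply Proposition \ref{prop:measure} to the schedule started at time $n_{k_0}$, selecting at each step all the branches that reach the threshold, with
\[
G_0=\{x\in\T_{n_{k_0}}:[x]_i\in I\}.
\]
Then $\Lambda_k=|G_0|(1-\eta)^kL_{k_0+k}/L_{k_0}\ge|G_0|\kappa^k$, so $\Sigma\le\kappa/((\kappa-1)|G_0|)$.

The branches $\mathsf b_j$, $j>i$, are grafted directly on $I$ independently, with probabilities $|I|/A_{j-1}$. Since $a_j\le 1$ and $\sum_ja_j/A_{j-1}=\infty$, their total length is almost surely infinite. Thus $|G_0|\to\infty$ as $k_0\to\infty$, and all the $G_k$ are nonempty with probability tending to $1$. Points of $G_k$ have height at least $\eta(r_{k_0+1}+\dots+r_{k_0+k})$, which proves the claim. It holds simultaneously for all $i$ and $I$, by considering intervals with rational endpoints.

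Call \emph{vertical} a nondegenerate segment of $\T^*$ contained in a geodesic from the root. By the claim, each vertical segment $\Gamma$ has a dense set of points from which a vertical segment of length $1$ starts and meets $\Gamma$ nowhere else. Take one vertical segment of length $1$ as generation $0$. On each segment of generation $k$, choose $2^k$ such points inside its upper half. The vertical segments of length $2^{-k-1}$ starting from them form generation $k+1$.

Each infinite line of descent converges to a point of $\T\setminus\T^*$. Two lines that differ in generation $k$ have limits at distance at least $2^{-k}$. The uniform measure on lines of descent therefore gives mass at most $2^{-k(k-1)/2}$ to any set of diameter less than $2^{-k}$. By the mass distribution principle, the set of limits has infinite dimension.
\end{proof}

\subsection{Heights above a cell}\label{sec:cell}

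The covering argument requires height estimates above small random parts of the tree. A \emph{cell} is a triple $(\cS,n,M)$ with the following properties. The time $n$ and the number $M$ are deterministic, with $A_n\ge1$ and $M\ge1$. The set of indices $\cS$ is random, $\{i\in\cS\}\in\F_i$ for each $i$, and
\begin{equation}\label{eq:cell}
\sum_i\PP(i\in\cS)\,p_iA_{i\vee n}\le M.
\end{equation}
A point \emph{meets} the cell if it visits an index of $\cS$. We put $m=M/A_n$, so that
\begin{equation}\label{eq:mass}
\sum_i\PP(i\in\cS)\,p_i\le m\le M.
\end{equation}
By (F2), any given grafting point meets the cell with probability at most $m$. The basic example is $(\{1\},n,A_n)$, for which $m=1$.

As in \cite[Section 2.1]{CH}, we control the highest point by noting that it comes with a set of high points of positive length.

\begin{lemma}\label{lem:first}
Let $E\subset(n,N]$ be a set of indices, $\lambda,h,t>0$ and $D\in\mathbb N$. For $x\in\T$ visiting $i\in\cS$, consider the coordinates $x_j$ with $j\in E$ and $j>i$.
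\begin{enumerate}
\item[(i)] The probability that their sum is at least $h+t$ for some such $(x,i)$ is at most
\[
t^{-1}mA_N\exp\Big(-\lambda h+\sum_{j\in E}p_je^{\lambda a_j}\Big).
\]
\item[(ii)] The probability that, for some such $(x,i)$, their sum is at least $t$ after the first $D$ nonzero terms are removed is at most $t^{-1}mA_N\big(\sum_{j\in E}p_j\big)^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ contain each $j\in E$ independently with probability $p_j$, and let $\mathcal A$ be an increasing family of subsets of $E$. Consider the points $y\in\T_N$ that visit some $i\in\cS$ for which $\{j\in E:j>i,\ y_j>0\}\in\mathcal A$. By (F2) and \eqref{eq:mass}, their expected length is at most $mA_N\PP(\xi\in\mathcal A)$.

Take $\mathcal A=\{\xi:\sum_{j\in\xi}a_j\ge h\}$ for (i), and $\mathcal A=\{\xi:\#\xi\ge D\}$ for (ii). On the event in question, the geodesic from the root to $x$ contains a length at least $t$ of such points. Markov's inequality concludes, using an exponential moment in (i) and a union bound in (ii).
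\end{proof}

Fix $\gamma\in(0,1/100]$ and a cell. Let $T_0=2^{k_0}$ exceed a large constant depending only on $\gamma$, and suppose that
\begin{equation}\label{eq:T0}
M\le e^{\gamma^3T_0}.
\end{equation}
Let $n^*\ge n$ be the last index with $mA_{n^*}<e^{T_0}$. The later indices are partitioned into \emph{windows}. For $k\ge k_0$, writing $T=2^k$, set
\[
I_k=\{j:T\le\log(mA_j)<2T\},\qquad P_k(r)=\sum_{j\in I_k,\ a_j\ge r}p_j .
\]
Note that $P_k(r)\le1+T\le2T$. An index $j\in I_k$ is \emph{common} if $P_k(a_j)\ge e^{-\gamma T}$, and \emph{rare} otherwise. Considering the shortest rare branch shows that the $p_j$ of the rare indices of $I_k$ sum to at most $e^{-\gamma T}$. Define
\begin{equation}\label{eq:g}
g_k=\max_{j\in I_k\text{ common}}\ \frac{Ta_j}{\log(4T/P_k(a_j))},
\end{equation}
with $g_k=0$ if there is no common index. Finally, let $\hat a_j$ be the power of $2$ in $(a_j/2,a_j]$, and put $\mathsf K(j)=m\,\ell(n,j;\hat a_j)$ for $j>n$.

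\begin{proposition}\label{prop:height}
There is $C=C(\gamma)$ such that the following holds with probability at least $1-e^{-\gamma^3T_0}$. Let $x\in\T$ visit $i\in\cS$, let $u\ge i\vee n^*$, and suppose that $a_j\le r$ for all $j>u$ visited by $x$. Then there is a sequence $u<j_1<j_2<\cdots$ of indices visited by $x$, possibly finite or empty, such that
\begin{equation}\label{eq:height}
d(x,\T_u)\le C\Big(\sum_{k\ge k_0}g_k+\sum_l\hat a_{j_l}+r+e^{-\gamma^3T_0}\Big)
\end{equation}
and, with $j_0=n$, for all $l\ge1$,
\begin{equation}\label{eq:chain}
\mathsf K(j_l)\ge e^{\gamma T_0/4},\qquad mA_{j_{l-1}}\le\mathsf K(j_l)^\gamma,\qquad\hat a_{j_l}\ge\mathsf K(j_l)^{-\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
We establish three properties of each window $I_k$. Recall that $mA_N<e^{2T}$ for $N\in I_k$.

\smallskip\noindent\textsc{(a) Common branches.}
Suppose that $g_k>0$ and let $\lambda=T/(2g_k)$. For common $j$ we have $e^{\lambda a_j}\le(4T/P_k(a_j))^{1/2}$. Listing $I_k$ by decreasing length and comparing with an integral gives $\sum_{j\in I_k}p_jP_k(a_j)^{-1/2}\le2\sqrt{2T}$. Hence
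\[
\sum_{j\in I_k\text{ common}}p_je^{\lambda a_j}\le6T.
\]
Apply Lemma \ref{lem:first}(i) with $h=20g_k$ and $t=e^{-T}$. Outside an event of probability $e^{3T-10T+6T}=e^{-T}$, for every $x$ visiting $i\in\cS$, the coordinates of $x$ at the common indices $j>i$ of $I_k$ sum to at most $20g_k+e^{-T}$.

\smallskip\noindent\textsc{(b) Rare branches are few on each path.}
Apply Lemma \ref{lem:first}(ii) with $D=\lceil4/\gamma\rceil$ and $t=e^{-T}$. Outside an event of probability $e^{3T-\gamma DT}\le e^{-T}$, for every $x$ visiting $i\in\cS$, the coordinates of $x$ at the rare indices $j>i$ of $I_k$ sum to at most $e^{-T}$ once the first $D$ nonzero ones are removed.

\smallskip\noindent\textsc{(c) After a rare branch.}
Consider the indices $j>n$ such that
\begin{equation}\label{eq:bad}
a_j\ge e^{-\gamma^2T/8}\qquad\text{and}\qquad\mathsf K(j)\le e^{\gamma T/4}.
\end{equation}
At most $e^{\gamma T/4}/(m\hat a)$ of them share a given value $\hat a$ of $\hat a_j$. Summing over $\hat a$, there are at most $4m^{-1}e^{\gamma T/4+\gamma^2T/8}$ of them. By (F2) and \eqref{eq:mass}, a given grafting point visits some $i\in\cS$ and also a rare index of $I_k$ larger than $i$ with probability at most $me^{-\gamma T}$. Outside an event of probability $4e^{-\gamma T/2}$, this happens for no branch satisfying \eqref{eq:bad}.

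\smallskip
These exceptional probabilities sum over $k\ge k_0$ to at most $e^{-\gamma^3T_0}$. Suppose that none of the exceptional events occurs, and take $x,i,u,r$ as in the statement. List the windows $k_1<k_2<\cdots$ in which $x$ visits a rare index larger than $u$, and put $T_v=2^{k_v}$ for $v\ge1$. Among those indices in $I_{k_v}$, let $w_v$ be one whose branch is longest. By (a) and (b),
\[
d(x,\T_u)\le\sum_{k\ge k_0}\big(20g_k+2e^{-2^k}\big)+D\sum_va_{w_v}.
\]
Discard $v=1$, and discard the $v\ge2$ with $a_{w_v}<e^{-\gamma^2T_{v-1}/8}$. This reduces $\sum_va_{w_v}$ by at most $r+e^{-\gamma^3T_0}$. For each remaining $v$, property (c) in the window $k_{v-1}$ gives
\[
\mathsf K(w_v)>e^{\gamma T_{v-1}/4},\qquad\text{and therefore}\qquad
\hat a_{w_v}\ge\tfrac12e^{-\gamma^2T_{v-1}/8}\ge\mathsf K(w_v)^{-\gamma}.
\]
Choose an integer $Q$ with $2^{2-Q}\le\gamma^2/4$. Keep only the remaining $v$ in one residue class modulo $Q$, chosen to carry at least a fraction $1/Q$ of the sum. The corresponding $w_v$ are our indices $j_l$, and \eqref{eq:height} holds. If $v'\le v-Q$ are both kept, then
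\[
\log(mA_{w_{v'}})<2T_{v'}\le2^{2-Q}T_{v-1}\le\gamma\log\mathsf K(w_v).
\]
This is the middle inequality of \eqref{eq:chain} for $l\ge2$. For $l=1$ it follows from \eqref{eq:T0}, since $mA_n=M$.
\end{proof}

The first term of \eqref{eq:height} is achieved by a schedule, up to a constant.

\begin{lemma}\label{lem:common}
There is a deterministic schedule, possibly finite or empty, with $n_0=n$ and $\sum_jr_j\ge\gamma\sum_{k\ge k_0}g_k$, such that the numbers $M_j=mA_{n_j}$, $j\ge1$, satisfy
\[
M_j\ge e^{T_0},\qquad j\le\log M_j,\qquad\Pi_j\ge M_j^{1-15\gamma}.
\]
\end{lemma}

\begin{proof}
Take a window with $g_k>0$, and let $r$ be the length of a branch attaining the maximum in \eqref{eq:g}. Put $P=P_k(r)$, $q=P/(4T)$ and $w=\log(1/q)$. Then $\log2\le w\le\gamma T+\log(4T)$. By \eqref{eq:T0}, we have $p_j\le Me^{-T}\le q$ for all $j\in I_k$.

Cut $I_k$ into $T$ parts according to the integer part of $\log(mA_j)$. In each part, go through the indices with $a_j\ge r$ in increasing order, and close a group as soon as the sum of its $p_j$ reaches $q$. A closed group has weight less than $2q$, and the unclosed groups have total weight at most $Tq=P/4$. So at least $3T/2$ groups are closed. Keep $\lceil\gamma T/w\rceil\le3\gamma T$ of them.

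Each kept group gives one step of the schedule, with threshold $r$ and time equal to the last index of the group. The thresholds of this window sum to at least $\gamma Tr/w=\gamma g_k$. Within a group, $A_j$ varies by a factor at most $e$, so each step has $\pi\ge q/e\ge e^{-3w}$. The product of the $\pi$'s over the window is thus at least $e^{-3(\gamma T+w)}\ge e^{-7\gamma T}$.

Do this in all windows. If step $j$ lies in $I_k$, then $M_j\ge e^T$, $j\le6\gamma T$ and $\prod_{l\le j}\pi_l\ge e^{-14\gamma T}$. By \eqref{eq:L} and \eqref{eq:T0}, we get $\Pi_j=(M_j/M)\prod_{l\le j}\pi_l\ge M_j^{1-15\gamma}$.
\end{proof}

\subsection{Compactness}

Let $r(n,N)$ be the largest $r>0$ with $\ell(n,N;r)\ge2A_n$, or $0$ if there is none. It is at most $1$ and nonincreasing in $n$. Define a nondecreasing sequence by
\[
V_1=0,\qquad V_N=\max_{1\le n<N}\big(V_n+r(n,N)\big).
\]

\begin{proposition}\label{prop:test}
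Let $g_k$ be given by \eqref{eq:g} with $m=1$ and $\gamma=1/100$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\T$ is almost surely compact;
\item[(b)] every viable schedule satisfies $\sum_kr_k<\infty$;
\item[(c)] $\sum_kg_k<\infty$ and $\sup_NV_N<\infty$.
\end{enumerate}
\end{proposition}

Together with Proposition \ref{prop:unbounded}, this proves Theorem \ref{thm:compact} when $\sum_ia_i=\infty$, as well as Theorem \ref{thm:dim}(iii).

\begin{proof}
Proposition \ref{prop:unbounded} shows that (a) implies (b). For the other implications we use the cell $(\{1\},n,A_n)$, where $n$ is the first index with $A_n\ge1$.

Suppose that (c) fails. If $\sum_kg_k=\infty$, Lemma \ref{lem:common} gives a schedule with $\sum_jr_j=\infty$ and $L_j\ge e^{(1-15\gamma)j}$, so (b) fails. Suppose instead that $V$ is unbounded. Since $r(\cdot,\cdot)\le1$, there are finite increasing sequences of times, starting arbitrarily late, along which the $r(n_{j-1},n_j)$ sum to at least $1$. Concatenating them gives an infinite sequence along which the sum diverges. Delete each $n_j$ with $r(n_{j-1},n_j)=0$. This can only increase the other terms. With the thresholds $r_j=r(n_{j-1},n_j)$ we then have $L_k\ge2^kA_{n_0}$, and again (b) fails.

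Finally assume (c). Then $a_j\to0$: if infinitely many $a_j$ exceeded $\eps$, every $n'$ would admit an $N$ with $r(n',N)\ge\eps$. Apply Proposition \ref{prop:height} with $i=1$, $u=n^*$ and $r=\sup_{j>n^*}a_j$. For $l\ge2$, \eqref{eq:chain} gives
\[
\ell(j_{l-1},j_l;\hat a_{j_l})\ge\mathsf K(j_l)-A_{j_{l-1}}\ge2A_{j_{l-1}},
\]
so that $\hat a_{j_l}\le V_{j_l}-V_{j_{l-1}}$. With probability at least $1-e^{-\gamma^3T_0}$, we therefore have
\[
\sup_{x\in\T}d(x,\T_{n^*})\le C\Big(\sum_{k\ge k_0}g_k+\sup_NV_N-V_{n^*}+2\sup_{j>n^*}a_j+e^{-\gamma^3T_0}\Big).
\]
The right-hand side tends to $0$ as $k_0\to\infty$. By monotonicity, $\sup_xd(x,\T_N)\to0$ almost surely. Thus $\T$ is totally bounded, and it is complete.
\end{proof}

\subsection{Upper bound on the dimension}

\begin{proposition}\label{prop:upper}
If $\T$ is almost surely compact, then $\dimH\T\le1+\sigma$ almost surely.
\end{proposition}

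\begin{proof}
We may assume that $\sigma<\infty$. Choose $\beta>0$ and $\eps\in(0,1/10)$ such that
\begin{equation}\label{eq:choice}
\frac{1-\eps}{\theta}>\sigma,\qquad\text{where }\theta=\beta+\eps,
\end{equation}
and put $\gamma=\eps/15$. Below, the constants $c,C>0$ depend only on $\beta$ and $\eps$. The parameter $M$ of every cell will be larger than any such constant that we need. To a cell $(\cS,n,M)$ we attach the scale $\delta=M^{-\beta}$ and the powers of two
\[
r\in[2M^{-\theta},4M^{-\theta}),\qquad T_0\in[\log^2M,2\log^2M).
\]
Condition \eqref{eq:T0} holds, so Section \ref{sec:cell} applies.

\medskip\noindent\textsc{A hierarchy of cells.}
A cell $(\cS,n,M)$ has two kinds of children.
\begin{itemize}
\item The triples $(\cS,n_j,M_j)$ given by Lemma \ref{lem:common}. They satisfy \eqref{eq:cell} because $A_{i\vee n_j}\le A_{i\vee n}A_{n_j}/A_n$.
\item For any powers of two $M'\ge M^{1+\eps}$ and $r'\in[M'^{-\theta},1]$, the triple $(\cS',n',M')$ defined as follows. The time $n'$ is the first index with $m\ell(n,n';r')\ge M'/2$. (If there is none, there is no child.) The set $\cS'$ consists of the $j>n$ such that
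\[
a_j\ge r',\qquad M'/2\le m\ell(n,j;r')<M',
\]
and such that the grafting point of $\mathsf b_j$ meets $(\cS,n,M)$. The indices satisfying the displayed conditions are at least $n'$, their branches have total length at most $M'/m$, and each belongs to $\cS'$ with probability at most $m$. So \eqref{eq:cell} holds, and $\EE\#\cS'\le M'/r'$.
\end{itemize}
Let $\mathfrak C$ consist of an initial cell $(\{1\},n_\circ,M_\circ)$, with $M_\circ=A_{n_\circ}$ large, and all its descendants. Every cell of $\mathfrak C$ satisfies $\EE\#\cS\le M^{1+\theta}$. Every child of $(\cS,n,M)$ has parameter $M'\ge M^{1+\eps}$, and at most $Cb$ children have $M'\in[2^b,2^{b+1})$. Hence the sum of $M'^{-\eps}$ over the children is at most $CM^{-\eps(1+\eps)}\log M\le M^{-\eps}/2$, and
\begin{equation}\label{eq:sum}
\sum_{\mathfrak C}M^{-\eps}\le2M_\circ^{-\eps}.
\end{equation}

Call a cell \emph{good} if the conclusion of Proposition \ref{prop:height} holds and, for every $x$ visiting $i\in\cS$,
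\begin{equation}\label{eq:early}
\sum_{i\vee n<j\le n^*,\ a_j<r}x_j\le6T_0r.
\end{equation}
We have $\sum_{n<j\le n^*}p_j\le T_0$. By Lemma \ref{lem:first}(i) with $\lambda=1/r$, $h=5T_0r$ and $t=r$, the bound \eqref{eq:early} fails with probability at most $M^\theta e^{-T_0}$. A cell is thus good with probability at least $1-M^{-\eps}$. By \eqref{eq:sum}, all the cells of $\mathfrak C$ are good with probability at least $1-2M_\circ^{-\eps}$.

\medskip\noindent\textsc{The covering.}
The \emph{core} of a cell is the union of
\begin{itemize}
\item the connected sets $\{y\in\T_{i\vee n}:y_i>0\}$ for $i\in\cS$;
\item the branches $\mathsf b_j$ with $j>n$, $a_j\ge r$ and $m\ell(n,j;r)<M^{1+\eps}$ whose grafting point meets the cell.
\end{itemize}
By \eqref{eq:cell}, the first sets have expected total length at most $M$, and their expected number is at most $M^{1+\theta}$. The second sets have expected total length at most $M^{1+\eps}$, and their expected number is at most $M^{1+\eps}/r$.

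A connected subtree of length $\Lambda$ is covered by at most $1+2\Lambda/\delta$ balls of radius $\delta$, as one sees by taking a maximal $\delta$-separated set. So the points within distance $\delta$ of the core are covered by balls of radius $2\delta$, in expected number at most $CM^{1+\theta+\eps}$. Put $s=1+(1+3\eps)/\beta$, so that $\delta^sM^{1+\theta+\eps}=M^{-\eps}$. Summing over all the balls of all the cells, \eqref{eq:sum} yields
\begin{equation}\label{eq:content}
\EE\sum(\text{diameter})^s\le CM_\circ^{-\eps}.
\end{equation}
We claim that these balls cover $\T\setminus\{\rho\}$ when all cells are good. Granting this, we let $n_\circ\to\infty$ in \eqref{eq:content} and find that $\T$ almost surely has zero $s$-dimensional Hausdorff measure. Letting $\eps\downarrow0$ and then $1/\beta\downarrow\sigma$ proves the proposition.

\medskip\noindent\textsc{An uncovered point yields a route.}
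Suppose that all cells are good and that $x\ne\rho$ is not covered. Let $(\cS,n,M)\in\mathfrak C$ be met by $x$. We show that there is a \emph{route} from this cell. By this we mean a finite or infinite schedule $(n_j,r_j)$ with $n_0=n$, together with children $(\cS_j,n_j,M_j)$ of the cell, all met by $x$, such that
\begin{equation}\label{eq:route}
\Pi_j\ge(M_j/M)^{1-\eps},\qquad j\le\log M_j,\qquad\sum_jr_j\ge2M^{-\theta}.
\end{equation}
Let $x$ visit $i\in\cS$. Let $u$ be the last index larger than $i\vee n$ that is visited by $x$ and has $a_u\ge r$, or $u=i\vee n$ if there is none. This is well defined because compactness forces $a_j\to0$.

Suppose first that $u>i\vee n$ and $m\ell(n,u;r)\ge M^{1+\eps}$. Let $M'$ be the power of two with $M'/2\le m\ell(n,u;r)<M'$. Then $x$ meets the child of the second kind with parameters $(M',r)$. The single step $(n',r)$ is a route, because $\Pi_1\ge M'/(2M)\ge(M'/M)^{1-\eps}$.

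In the remaining case $[x]_u$ belongs to the core, so $d(x,\T_u)>\delta$. All the branches visited by $x$ after $u$ are shorter than $r$. Since $T_0r=o(\delta)$ as $M\to\infty$, \eqref{eq:early} gives $d(x,\T_{u\vee n^*})\ge\delta/2$. The terms $r$ and $e^{-\gamma^3T_0}$ are also $o(\delta)$, so Proposition \ref{prop:height} shows that
\[
\sum_{k\ge k_0}g_k\ge c\delta\qquad\text{or}\qquad\sum_l\hat a_{j_l}\ge c\delta.
\]
Note that $\gamma c\delta\ge2M^{-\theta}$. Under the first alternative, Lemma \ref{lem:common} and the children of the first kind give a route.

Under the second alternative, put $r_l=\hat a_{j_l}$ and let $M_l$ be the power of two with $M_l/2\le\mathsf K(j_l)<M_l$. By \eqref{eq:chain}, the pair $(M_l,r_l)$ defines a child of the second kind. It is met by $x$, and its time satisfies $n_l\le j_l$. Again by \eqref{eq:chain}, we have $mA_{n_{l-1}}\le M_l^\gamma<M_l/2$. Hence $n_l>n_{l-1}$ and
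\[
\frac{\ell(n_{l-1},n_l;r_l)}{A_{n_{l-1}}}\ge\frac{M_l/2-M_l^\gamma}{M_l^\gamma}\ge M_l^{1-2\gamma}\ge1 .
\]
It follows that $\Pi_l\ge M_l^{1-2\gamma}$. For $l\ge2$ we also have $M_{l-1}\le2mA_{j_{l-1}}\le2M_l^\gamma$. So $M_l\ge M_{l-1}^2$, which gives $l\le\log M_l$. This is again a route.

\medskip\noindent\textsc{Concatenating the routes.}
Start from the initial cell, which $x$ meets, and follow a route from it. Stop the route at the first step $J\ge1$ such that
\begin{equation}\label{eq:stop}
\sum_{l>J}r_l\le M_J^{-\theta},
\end{equation}
and continue in the same way from the cell $(\cS_J,n_J,M_J)$. A finite route is always stopped. If some route is never stopped, follow it forever. In either case we obtain an infinite schedule. Write $M(k)$ for the parameter of the cell attached to its $k$th step.

The first inequality of \eqref{eq:route} telescopes to
\[
L_k\ge M(k)^{1-\eps}.
\]
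From the starting cell of one route to that of the next, $\log M$ is multiplied by at least $1+\eps$. So the second inequality of \eqref{eq:route} gives $k\le C\log M(k)$, and the schedule is viable. By Proposition \ref{prop:test}, its thresholds are summable.

By \eqref{eq:route} and \eqref{eq:stop}, the thresholds actually used from a route starting at a cell of parameter $M$ sum to at least $M^{-\theta}$. In particular, when a route is stopped at step $J$, the next route contributes at least $M_J^{-\theta}$, which is at least the discarded tail. Moreover, \eqref{eq:stop} fails at every step before stopping. Therefore
\[
R_k\ge M(k)^{-\theta}\qquad\text{for all }k\ge1.
\]
We conclude that $\liminf_k\log L_k/\log(1/R_k)\ge(1-\eps)/\theta$. This contradicts \eqref{eq:choice} and proves the claim.
\end{proof}

\subsection{Lower bound on the dimension}

The following proposition completes the proof of Theorem \ref{thm:dim}(ii).

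\begin{proposition}
If $\T$ is almost surely compact, then $\dimH\Leaves(\T)\ge1+\sigma$ almost surely.
\end{proposition}

\begin{proof}
Viable schedules exist: take $A_{n_k}\ge3A_{n_{k-1}}$ and let $r_k$ be the least length in the $k$th block. Let $\sigma'=0$ if $\sigma=0$, and let $\sigma'\in(0,\sigma)$ otherwise. Choose a viable schedule with $L_k\ge R_k^{-\sigma'}$ for large $k$, and fix $\eps\in(0,1/2)$. By viability there is $\eta>0$ such that $(1-\eta)^kL_k\ge L_k^{1-\eps}$ for large $k$.

Apply Proposition \ref{prop:measure} to the schedule started at a late time $n_{k_0}$, with $G_0=\T_{n_{k_0}}$, selecting all the branches that reach the thresholds. We keep the original numbering of the steps. Since $L_{k_0}\le A_{n_{k_0}}$, for $k\ge k_0$ we have
\[
\Lambda_k=A_{n_{k_0}}(1-\eta)^{k-k_0}\frac{L_k}{L_{k_0}}\ge L_k^{1-\eps}\ge L_k^{\eps}\,R_k^{-\sigma'(1-2\eps)}.
\]
As $\sum_kL_k^{-\eps}<\infty$, we have $\Sigma\to0$ when $k_0\to\infty$. For small $\delta$, \eqref{eq:twopoint} gives
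\[
\EE\,\nu^{\otimes2}(d<\delta)\le4\delta\,(\delta/\eta)^{\sigma'(1-2\eps)}\sum_kL_k^{-\eps}.
\]
Hence $\dimH\Leaves(\T)\ge1+\sigma'(1-2\eps)$ with probability at least $1-2\Sigma$. Let $k_0\to\infty$, then $\eps\to0$ and $\sigma'\to\sigma$.
\end{proof}

\section{Finite length case}

Assume now that $\sum_ia_i<\infty$, so that $\tau\le1$. By \eqref{eq:L}, no schedule is viable. Curien and Haas \cite[Section 3.1]{CH} prove, for any gluing rule, that $\T$ is then compact and of dimension $1$, and that $\dimH\Leaves(\T)\le s$ whenever $\sum_ia_i^s<\infty$. This finishes the proof of Theorem \ref{thm:compact} and gives the upper bound in Theorem \ref{thm:dim}(i). It remains to prove the lower bound.

\begin{proposition}
If $\sum_ia_i<\infty$, then $\dimH\Leaves(\T)\ge\tau$ almost surely.
\end{proposition}

\begin{proof}
Let $0<s<s'<\tau$. By the definition of $\tau$, there are arbitrarily small powers of two $r$ with $\#\{i:r\le a_i<2r\}\ge r^{-s'}$. We build the data of Section \ref{sec:measure} inductively, with $\eta=1/2$, a large $n_0$ and $G_0=\T_{n_0}$.

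Given $n_{k-1}$ and $\Lambda_{k-1}$, let $r_k$ be one of these powers of two and let $S_k=\{i:r_k\le a_i<2r_k\}$. Then $|J_k|\ge r_k^{1-s'}/2$. Taking $r_k$ small enough, we ensure that $\min S_k>n_{k-1}$ and $\Lambda_k\ge2^kr_k^{1-s}$. Next choose $n_k\ge\max S_k$ so large that $\bar a_k\le2r_k$.

For $k\ge1$ we then have
\[
\phi_k(\delta)\le\frac{2\delta^sr_k^{1-s}}{\Lambda_k}\le2^{1-k}\delta^s .
\]
Also $\Sigma\le\bar a_0/a_1+2\bar a_0^{\,s}$, which tends to $0$ as $n_0\to\infty$. Proposition \ref{prop:measure} and the energy criterion show that $\dimH\Leaves(\T)\ge s$ almost surely. Let $s\uparrow\tau$.
\end{proof}

\section{Appendix}

We give here the deterministic computations behind the two corollaries. Put
\[
B(r)=\sum_ia_i\mathbf 1_{\{a_i\ge r\}}.
\]
For a viable schedule, \eqref{eq:L} gives some $\kappa>1$ such that, for large $k$,
\begin{equation}\label{eq:B}
\kappa^k\le L_k\le B(r_k).
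\end{equation}
Since $L_k\to\infty$, infinitely many $k$ satisfy $L_k=\min_{j\ge k}L_j$. We call them \emph{minimal}.

\begin{proof}[Proof of Corollary \ref{cor:order}]
(i) By \eqref{eq:B}, at least $\kappa^k$ branches have length at least $r_k$. So $r_k\le a^*_{\lceil\kappa^k\rceil}$ for large $k$. These numbers are summable by Cauchy condensation, and Theorem \ref{thm:compact} applies.

(ii) We may assume that $\sum_ia_i=\infty$. Put $F_s=2s(B(e^{-s})+1)$ and reorder the branches in stages $s=1,2,\dots$ At stage $s$, place unused branches shorter than $e^{-F_s-1}$, called \emph{dust}, until the total length exceeds $F_s$. This is possible because such branches have infinite total length. Then place the unused branch of least original index, and call it \emph{marked}. Every branch is eventually placed. In the new order, dust satisfies $a_i\le e^{-A_i}$, so the dust branches of length at least $r\le1$ have total length at most $\log(1/r)$.

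Take a viable schedule and consider only large $k$. Let $s_k$ be the number of marked branches up to time $n_k$, so that $\ell_k\le\log(1/r_k)+s_k$. Call step $k$ \emph{heavy} if $\ell_k\le2s_k$.
\begin{itemize}
\item If $k$ is not heavy, then $L_k\le\ell_k\le2\log(1/r_k)$, that is, $r_k\le e^{-L_k/2}$.
\item If $k$ is heavy, then $\pi_k\le2s_k/F_{s_k}$. For $j>k$, \eqref{eq:L} gives $1\le L_j\le B(r_j)\pi_k$. Hence $B(r_j)>B(e^{-s_k})$, and $r_j<e^{-s_k}\le e^{-L_k/2}$.
\end{itemize}
Bounding the threshold of each heavy step by means of the preceding heavy step, we get $\sum_j\sqrt{r_j}<\infty$. So the tree is compact.

Moreover, for infinitely many $k$ we have $r_j\le e^{-L_k/2}$ for all $j>k$. Indeed, take the heavy steps if there are infinitely many, and the minimal ones otherwise. For these $k$ we get $R_k=O(e^{-L_k/4})$. Thus $\sigma=0$, and Theorem \ref{thm:dim}(ii) concludes.
\end{proof}

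\begin{proof}[Proof of Corollary \ref{cor:explicit}]
For the lower bounds, fix a large $Q$ and let $n_k$ be the first index with $A_{n_k}\ge Q^{k+1}$. Then $A_{n_k}\le Q^{k+1}+1$.

(i) Let $s>\tau\ge1$. Since $B(r)=O(r^{1-s})$, \eqref{eq:B} gives $r_j=O(L_j^{-1/(s-1)})$ for every viable schedule. The thresholds are therefore summable. For minimal $k$, using $L_j\ge\max(L_k,\kappa^j)$ for $j>k$, we get $R_k=O(L_k^{-1/(s-1)}\log L_k)$. Hence $\sigma\le s-1$.

For the lower bound we may assume that $\T$ is compact, by Theorem \ref{thm:dim}(iii). Take $r_k=Q^k/n_k$. The branches up to time $n_k$ that are shorter than $r_k$ have total length at most $Q^k$. So $\ell_k\ge Q^{k+1}-2Q^k-1$, and $L_k\ge(Q/2)^k$. The hypothesis gives $n_k\le Q^{k/(1-\alpha)+o(k)}$, so $R_k\ge r_{k+1}\ge Q^{-k\alpha/(1-\alpha)+o(k)}$. Letting $Q\to\infty$ yields $\sigma\ge(1-\alpha)/\alpha$.

(ii) The tree is compact by Corollary \ref{cor:order}(i), and $h_n<\infty$ because $p_i\le1/i$. Let $\lambda$ be the lower limit in the statement. With the thresholds $r_k=a_{n_k}$, we have $L_k\ge(Q/2)^k$ and $h_{n_{k+1}}\le R_k\log(2Q)$. Letting $Q\to\infty$ gives $\sigma\ge\lambda$.

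Conversely, suppose that $\lambda<\infty$ and take any viable schedule. For large $n$, let $n'$ be the first index with $A_{n'}\ge2A_n$. Then $A_{n'}\le3A_n$ and $a_{n'}\le2h_n$. Let $k$ be the last step with $L_k\le A_{n'}$, so that $k\to\infty$ with $n$. Let $t_j$ be the first index with $A_{t_j}\ge\kappa^j$.

By \eqref{eq:B} and monotonicity, $r_j\le\min(a_{n'},a_{t_j})$ for $j>k$. For large $j$ we also have $a_{t_j}\le C\sum_{t_{j-1}<i\le t_j}a_i^2/A_i$, with $C$ depending on $\kappa$. Use the bound $r_j\le2h_n$ for the $O(\log A_n)$ values of $j$ with $\kappa^{j-1}\le A_{n'}$, and the bound $r_j\le a_{t_j}$ for the others. This gives $R_k=O(h_n\log A_n)$, while $L_k\le3A_n$. Letting $n\to\infty$ along a subsequence that realizes $\lambda$, we obtain $\liminf_k\log L_k/\log(1/R_k)\le\lambda$. Hence $\sigma=\lambda$.
\end{proof}

\end{document}
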